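\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Capacity of Two-User Linear Broadcast Channels with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linear broadcast channel with delayed channel state information at the transmitter (CSIT), each receiver observes a random linear function of the input, and the transmitter learns these functions only afterwards. Even for two users, the capacity has been known only for special state distributions. We solve the two-user problem for every i.i.d.\ state distribution, by coding jointly across all the states among which the channel alternates. Over finite fields we find the exact capacity region. This settles the two-user layered erasure channel with feedback, and shows that linear codes are not always optimal. For Gaussian channels with arbitrary fading we find the capacity region within 4.6 bits per antenna. As an application we determine the generalized degrees of freedom of the vector broadcast channel with fixed or alternating link strengths.
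\end{abstract}

\section{Introduction}
Channel knowledge that arrives too late for precoding still tells a transmitter what each receiver has overheard. A signal that was interference to one receiver is often useful to the other, so a later transmission can serve both. This principle gives the feedback capacity of the two-user erasure broadcast channel \cite{GT} and the degrees of freedom (DoF) of the vector broadcast channel with delayed CSIT \cite{MAT}. Both are instances of one problem, in which the receivers observe $H_1X$ and $H_2X$ and the random matrices $H_1,H_2$ reach the transmitter with a delay.

The known solutions depend on the structure of these matrices. In the wired (finite field) case, the erasure result has been extended to certain settings with more users \cite{Wang,GGT}, to a common message \cite{VLW}, and, by Wang and Han, to two receivers with several independent erasure subchannels \cite{WangHan}. For the layered erasure model of fading \cite{TseYates}, the inner and outer bounds of Li, Tuninetti and Devroye meet only in some cases \cite{LTD}. In the wireless case, the DoF are known for generic multiple antenna channels \cite{VV} and with imperfect current CSIT \cite{YKGY,GouJafar}, and the capacity is known within a constant for i.i.d.\ Rayleigh fading and single antenna receivers \cite{VMA}. When the two links have unequal strengths, the bounds of Chen, Elia and Jafar differ even in the pre-log \cite{CEJ}. General inner bounds for feedback are available \cite{SW,VP} and have been studied for delayed state information \cite{KCE}. To our knowledge they have not been matched with a converse for general matrices.

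Our scheme resembles an idea that Sun, Geng and Jafar developed for networks without feedback \cite{SGJ}. When connectivity alternates, the topologies should be coded together, and a receiver that must be exposed to interference should be shown the same interference again. We code across all channel states at once. Each user gets a private signal. On top of the two private signals we add a common signal that is a random function of all the interference they have caused so far. A receiver that knows its own messages has already seen, or can compute, all of that interference. So the common signal does it no harm, and interference created in one state can be resolved in any other.

The ingredients have precedents. Sums of fresh symbols for both users appear in \cite{MAT,WangHan}, multicasting of quantized interference in \cite{SW,YKGY}, and random mapping without binning in \cite{ADT,NNC}. The converse is the enhancement argument of \cite{OL,ElGamal}. We do not claim that our rates lie outside the general inner bounds of \cite{SW,VP}. The new point is that the two private signals may be given \emph{arbitrary and separately chosen} distributions, because the common signal restores the full entropy of both outputs. Each can then be copied from one half of the converse, and the bounds meet.

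\section{System model}
The transmitter has $M$ inputs and receiver $k$ has $r_k$ outputs. At time $t$,
\begin{equation}
Y_k(t)=H_k(t)X(t)+Z_k(t),\quad k\in\{1,2\}.
\end{equation}
In the \emph{wired} channel all symbols belong to $\mathbb{GF}(q)$ and $Z_k=0$. In the \emph{wireless} channel they are complex, the noises are independent $\CN(0,I)$ vectors, and a code of length $n$ must satisfy $\frac1n\sum_t\E\|X(t)\|^2\le1$. The signal-to-noise ratios are absorbed in $H_k$, and we assume $\E\log(1+\|H_k\|^2)<\infty$.

The state $S(t)=(T(t),H_1(t),H_2(t))$ is i.i.d.\ over time and independent of the messages and noises. Its distribution is otherwise arbitrary. The \emph{topology} $T(t)$ is the part of the state that the transmitter knows without delay. It may be a connectivity pattern, a channel estimate, or a constant. It takes finitely many values in the wired case, and values in a Euclidean space in the wireless case.

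There are independent uniform messages $W_0,W_1,W_2$ of rates $R_0,R_1,R_2$, and receiver $k$ wants $(W_0,W_k)$. The input $X(t)$ is a function of the messages, $S^{t-1}$ and $T(t)$. As in \cite{MAT}, both receivers know $S^n$ when they decode. The capacity region $\cC$ is the closure of the rate triples achievable with vanishing error probability. Logarithms are to base 2.

A \emph{signal} is an input vector $V$ together with a time-sharing variable $Q$, such that $Q$ is independent of $S$, and $V$ is independent of $S$ given $(Q,T)$. The noises are independent of $(Q,V,S)$. In the wireless case we also require $\E\|V\|^2\le1$. Define
\begin{align}
a_k(V)&=I(V;H_kV+Z_k\mid S,Q),\\
b(V)&=I(V;H_1V+Z_1,H_2V+Z_2\mid S,Q).
\end{align}
Thus $a_k(V)$ is the room that $V$ occupies at receiver $k$, and $b(V)$ is what it conveys to the two receivers together. In the wired case they are the entropies $H(H_kV|S,Q)$ and $H(H_1V,H_2V|S,Q)$. The single-user capacities are $c_k=\E[\operatorname{rank}H_k]\log q$ in the wired case and
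\begin{equation}
c_k=\sup_{\E\operatorname{tr}\Sigma(T)\le1}\E\log\det(I+H_k\Sigma(T)H_k^\dagger)\label{ck}
\end{equation}
in the wireless case, where $\Sigma(T)$ is a covariance matrix. All these quantities are finite.

Let $\cR_1$ be the closure of the set of nonnegative triples that satisfy, for some signal $V_2$,
\begin{equation}
R_0+R_1\le c_1-a_1(V_2),\qquad R_2\le b(V_2).\label{R1}
\end{equation}
Let $\cR_2$ be defined in the same way by a signal $V_1$ and
\begin{equation}
R_0+R_2\le c_2-a_2(V_1),\qquad R_1\le b(V_1).\label{R2}
\end{equation}

\section{Main Results}
We state the wired result and its consequences first, and then turn to wireless channels.

\subsection{Wired Broadcast Channel}
\begin{theorem}\label{wired}
For every finite field, all $M,r_1,r_2$ and every state distribution, the capacity region of the two-user wired broadcast channel with delayed CSIT is
\[
\cC=\cR_1\cap\cR_2 .
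\]
In each of (\ref{R1}) and (\ref{R2}) a binary $Q$ suffices.
\end{theorem}

Section IV.A contains the proof. The theorem identifies the gain from coding across topologies exactly. Let topology $\theta$ occur with probability $\lambda_\theta$, and let $\cR_k^\theta$ be the regions of that topology alone. The quantities $a_k,b,c_k$ are averages over $T$, and a signal can be chosen separately for each value of $T$. Hence, with Minkowski sums,
\begin{equation}
\cC=\Big(\sum_\theta\lambda_\theta\cR_1^\theta\Big)\cap\Big(\sum_\theta\lambda_\theta\cR_2^\theta\Big).
\end{equation}
Separate coding achieves only $\sum_\theta\lambda_\theta(\cR_1^\theta\cap\cR_2^\theta)$.

A small example, in the style of the two-user scheme of \cite{MAT}, shows the mechanism. There are two binary inputs. In topology $A$, one input reaches each receiver, and a fair coin decides which. In topology $B$, both inputs reach both receivers. In $A$ we have $b\le2a_k$, with equality for uniform signals, so its sum capacity is $4/3$. That of $B$ is 2. If they occur equally often, separate coding gives $5/3$. Now send $(u_1+v_1,u_2+v_2)$ in $A$, where receiver 1 wants $u_1,u_2$ and receiver 2 wants $v_1,v_2$. Suppose that receiver 1 hears the first sum. In $B$, repeat the interference symbols $(v_1,u_2)$. Both receivers decode, and the sum rate is 2.

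\subsection{Layered Erasure Channel}
In this model $T$ is constant and receiver $k$ observes the first $L_k$ coordinates of $X$. The pair $(L_1,L_2)$ has an arbitrary joint distribution. The next result closes the gap in \cite{LTD}.

\begin{corollary}
In units of $\log q$, a nonnegative triple belongs to $\cC$ if and only if there are $x_{k,i}\in[0,1]$ such that, for $\{k,l\}=\{1,2\}$,
\begin{align*}
R_k&\le\sum_{i=1}^M x_{k,i}\Pr[\max(L_1,L_2)\ge i],\\
R_0+R_k&\le\sum_{i=1}^M(1-x_{l,i})\Pr[L_k\ge i].
\end{align*}
\end{corollary}

\textit{Proof:} Let $x_{k,i}\log q$ be the entropy of coordinate $i$ of $V_k$ given its earlier coordinates and $Q$. The chain rule turns (\ref{R1}) and (\ref{R2}) into the stated inequalities. Independent coordinates realize any choice of the $x_{k,i}$. \hfill$\Box$

Theorem \ref{wired} also covers parallel erasure subchannels with any dependence among them, whereas \cite{WangHan} assumes independence.

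\subsection{Insufficiency of Linear Codes}
Call a code linear if $X(t)$ is a linear function over $\mathbb{GF}(q)$ of the message symbols, with coefficients that may depend on the CSIT. Such codes are optimal in \cite{GT,WangHan}. They can fail with just two binary inputs.

Let $q=M=2$, let $T$ be constant, and put $p=1/20$. Let $H_1=I$ with probability $p$ and $H_1=0$ otherwise. Independently, let $H_2$ be uniform on the three nonzero row vectors. Then $c_1=2p$ and $c_2=1$. Writing $u=H(V|Q)$ and $v=a_2(V)$, we have $a_1(V)=pu$ and $b(V)=pu+(1-p)v$.

Take $V_2$ uniform on three of the four inputs, so that $u=\log3$ and $v=\log3-2/3$. Take $V_1$ uniform on all four inputs for a fraction $1/25$ of the time and zero otherwise, so that $a_2(V_1)=0.04$ and $b(V_1)=0.042$. By Theorem \ref{wired},
\[
R_1=p(2-\log3)\approx0.021,\qquad R_2=0.951
\]
is achievable.

For a linear code, the signal constructed in the converse of Section IV.A is uniform on an affine subspace given $Q$. Such subspaces have $(u,v)=(0,0)$, $(1,2/3)$ or $(2,1)$, so $v\le(1+u)/3$. The same $R_1$ forces $u\le\log3$ in the limit, and then $R_2\le0.898$, however long the code.

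\subsection{Wireless Broadcast Channel}
\begin{theorem}\label{wireless}
Let $g=\min\{M,\max(r_1,r_2)\}\log24$. For every state distribution, the wireless channel satisfies $\cC\subseteq\cR_1\cap\cR_2$. Conversely, if $(R_0,R_1,R_2)\in\cR_1\cap\cR_2$, then
\[
\big((R_0-g)^+,(R_1-g)^+,(R_2-g)^+\big)\in\cC .
\]
\end{theorem}

This is proved in Section IV.B. If the transmitter has one antenna, or if each receiver has one, the gap is below $4.6$ bits. It does not depend on the link strengths, the correlations among the coefficients, or the quality of the current CSIT. (For the i.i.d.\ Rayleigh case treated in \cite{VMA}, the constant there is smaller.) The outer bound remains valid when past outputs are also fed back, so output feedback adds at most $g$ bits to each rate.

The regions $\cR_k$ are single-letter, but they involve an optimization over signals that need not be Gaussian. We carry it out next at high signal-to-noise ratio for the model of \cite{CEJ}.

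\subsection{Vector Broadcast Channel with Alternating Link Strengths}
Let $M=2$, $r_1=r_2=1$ and $H_k=P^{\alpha_k/2}h_k$. The row vectors $h_1,h_2$ are $\CN(0,I)$, independent of each other and of $T$. The topology $T=(\alpha_1,\alpha_2)$ equals $(1,\alpha)$ with probability $\lambda$ and $(\alpha,1)$ otherwise, where $0\le\alpha\le1$. The generalized DoF (GDoF) region is the set of limits of $(R_1,R_2)/\log P$ as $P\to\infty$, with $(0,R_1,R_2)\in\cC$. Put $\gamma_k=\E\alpha_k$.

\begin{theorem}\label{gdof}
The GDoF region consists of the nonnegative pairs $(d_1,d_2)$ such that, for $\{k,l\}=\{1,2\}$,
\begin{equation}
\begin{gathered}
d_k\le\gamma_k,\qquad 2d_k+d_l\le1+\gamma_k,\\
(1+\alpha)d_k+d_l\le1+\alpha .
\end{gathered}\label{gd}
\end{equation}
\end{theorem}

The proof is in Section IV.C. For a fixed topology ($\lambda=1$), the sum is maximized at $(d_1,d_2)=\frac{1+\alpha}{1+2\alpha}(1,\alpha)$, and the sum GDoF is
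\[
1+\frac{\alpha^2}{1+2\alpha}.
\]
For $0<\alpha<1$ this lies strictly between the bounds $1+\alpha^2/(2+\alpha)$ and $1+\alpha/3$ of \cite{CEJ}. For $\lambda=1/2$ the sum GDoF is $1+\alpha/3$, as found there. So alternating between the two topologies is strictly better than staying in either.

\section{Proofs}
\subsection{Proof for Theorem \ref{wired}}
We write the argument so that it also applies to the wireless channel.

\emph{Outer bound.} Allow $X(t)$ to depend on all past outputs as well, and set
\[
U(t)=(W_0,W_1,Y_1^{t-1},Y_2^{t-1},S^{t-1}).
\]
The state $S(t)$ is independent of the messages and the past. Fano's inequality and the chain rule give, with $\epsilon_n\to0$,
\begin{align}
n(R_0&+R_1-\epsilon_n)\le I(W_0,W_1;Y_1^n,S^n)\nonumber\\
&\le\sum_t I(U(t);Y_1(t)|S(t))\nonumber\\
&\overset{(a)}{=}\sum_t I(X(t);Y_1(t)|S(t))\nonumber\\
&\qquad-\sum_t I(X(t);Y_1(t)|U(t),S(t))\nonumber\\
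&\overset{(b)}{\le}nc_1-\sum_t I(X(t);Y_1(t)|U(t),S(t)).\label{o1}
\end{align}
Step (a) holds because $Y_1(t)$ is independent of $U(t)$ given $(X(t),S(t))$. Step (b) is the rank bound in the wired case. In the wireless case it follows from the Gaussian entropy bound with second moment matrix $\E[X(t)X(t)^\dagger|T(t)]$ and the concavity of $\log\det$. Next,
\begin{align}
n(R_2&-\epsilon_n)\le I(W_2;Y_1^n,Y_2^n,S^n|W_0,W_1)\nonumber\\
&\le\sum_t I(X(t);Y_1(t),Y_2(t)|U(t),S(t)).\label{o2}
\end{align}
Choose $t$ uniformly at random and put $Q=(t,U(t))$ and $V_2=X(t)$. This is a signal, since $X(t)$ depends on $S(t)$ only through $T(t)$. Inequalities (\ref{o1}) and (\ref{o2}) are (\ref{R1}) up to $\epsilon_n$. Hence $\cC\subseteq\cR_1$, and by symmetry $\cC\subseteq\cR_2$.

In the wired case, $(a_1,b)$ is the average over $Q$ of a continuous function of the conditional law of $V$ given $T$. The range of this function is a compact connected subset of the plane. By the Fenchel--Eggleston theorem, two values of $Q$ suffice, and the closure in the definition of $\cR_k$ is not needed.

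\emph{Code.} Fix signals $(Q_1,V_1)$ and $(Q_2,V_2)$. The code uses a common signal $C$, a quantizer $\lfloor\cdot\rceil$ with countable range, and dithers $D_1,D_2$. In the wired case, $C$ is uniform on $\mathbb{GF}(q)^M$, the quantizer is the identity, and $D_k=0$.

Draw $Q_1(t),Q_2(t),D_1(t),D_2(t)$ independently, i.i.d.\ over time, as part of the code. Let $\Omega(t)$ denote these variables together with $S(t)$. For each $t$ and each value $m_k$ of $W_k$, draw $V_k(t;m_k)$ independently from the law of $V_k$ given $(Q_k(t),T(t))$. Define the \emph{interference labels}
\begin{align*}
J_1(t;m_2)&=\lfloor H_1(t)V_2(t;m_2)+D_1(t)\rceil,\\
J_2(t;m_1)&=\lfloor H_2(t)V_1(t;m_1)+D_2(t)\rceil .
\end{align*}
For each $t$, each $m_0$ and each pair of label sequences, draw an independent copy $C(t;m_0,j_1^{t-1},j_2^{t-1})$ of $C$. A codeword symbol whose law depends on $T(t)$ is a fixed function of $T(t)$ and a random seed drawn in advance.

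Write $V_k(t)$ and $J_k(t)$ for the values at the true messages, and let $C(t)=C(t;W_0,J_1^{t-1},J_2^{t-1})$. Delayed CSIT suffices to compute $C(t)$. The wired transmitter sends $C(t)+V_1(t)+V_2(t)$. Receiver 1 therefore has
\begin{equation}
Y(t)=H_1(t)\big(C(t)+V_1(t)+V_2(t)\big)+\tilde Z(t),\label{rx}
\end{equation}
where $\tilde Z$ is i.i.d.\ noise, equal to zero in the wired case.

\emph{Decoder.} We describe receiver 1; receiver 2 is symmetric. It uses a function $\phi$ with values in $[0,1]$ and a number $G=G(S)\ge1$ such that
\begin{equation}
G\,\E[\phi(y-H_1C)\mid S]\le1\quad\text{for every }y.\label{G}
\end{equation}
In the wired case take $\phi(y)=\mathbf 1\{y=0\}$ and $G=q^{\operatorname{rank}H_1}$.

Let $p_t$ be the conditional probability mass function of $J_1(t)$ given $\Omega(t)$. For a message pair $(m_0,m_1)$ and a guess $j^n$ of $J_1^n$, form the residuals
\begin{align*}
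\hat\eta(t)={}&Y(t)-H_1(t)V_1(t;m_1)-j(t)+D_1(t)\\
&-H_1(t)\,C\big(t;m_0,j^{t-1},J_2^{t-1}(m_1)\big)
\end{align*}
and the score
\begin{equation}
\Gamma(m_0,m_1,j^n)=\prod_{t=1}^nG(t)\,p_t(j(t))\,\phi(\hat\eta(t)).\label{score}
\end{equation}
For the true messages and labels, the residual is
\[
\eta(t)=H_1(t)V_2(t)+D_1(t)-J_1(t)+\tilde Z(t),
\]
and the factor in (\ref{score}) is $f(t)=G(t)p_t(J_1(t))\phi(\eta(t))$. Omitting the time index, define also
\begin{equation}
\kappa=\frac{\E'\big[\mathbf 1\{J_2'=J_2\}\,\phi(\eta+H_1V_1-H_1V')\big]}{\phi(\eta)}.\label{kappa}
\end{equation}
Here $\E'$ averages only over a new draw $V'$ from the law of $V_1$ given $(Q_1,T)$, and $J_2'=\lfloor H_2V'+D_2\rceil$. Neither $f$ nor $\kappa$ involves $C$, so the pairs $(f(t),\kappa(t))$ are i.i.d.

\begin{lemma}\label{dec}
Suppose that the logarithms of the three factors of $f$ are integrable. Let $A=\E\log f$, and let $B$ be a real number with $B\le-\E\log\kappa$. If
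\[
R_0+R_1<A\quad\text{and}\quad R_1<B,
\]
then the error probability of receiver 1, averaged over the code, tends to zero. The second condition is not needed if $R_1=0$.
\end{lemma}

\textit{Proof:} Fix a small $\epsilon>0$. The receiver outputs the unique $(m_0,m_1)$ for which some $j^n$ has score at least $2^{n(A-\epsilon)}$. By the law of large numbers, the true pair passes this test with probability tending to one.

Let $\mathcal F$ consist of the true messages, $\Omega^n$, the noise, and the transmitted sequences $V_1^n,V_2^n,C^n$. The true labels do not depend on the codebook of $C$. So conditioning on $\mathcal F$ leaves all unused codeword symbols independent, with their original laws given $\Omega^n$. For a wrong pair we bound
\[
\bar\Gamma=\E\Big[\sum_{j^n}\Gamma(m_0,m_1,j^n)\,\Big|\,\mathcal F\Big].
\]
By Markov's inequality, that pair passes the test with conditional probability at most $\bar\Gamma\,2^{-n(A-\epsilon)}$. There are two cases.

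\emph{Case 1: $m_0\ne W_0$.} Every symbol of $C$ in the score is unused. Averaging over these symbols by (\ref{G}) gives $\bar\Gamma\le\sum_{j^n}\prod_tp_t(j(t))=1$. These pairs contribute at most $2^{n(R_0+R_1-A+\epsilon)}$ in total.

\emph{Case 2: $m_0=W_0$ and $m_1\ne W_1$.} Split the sum according to the first time $\tau$ at which
\[
(j(\tau),J_2(\tau;m_1))\ne(J_1(\tau),J_2(\tau)),
\]
with $\tau=n+1$ if there is none.
\begin{itemize}
\item For $t>\tau$ the symbol of $C$ is unused. Average over these symbols first, with $j^n$ and $V_1^n(m_1)$ fixed. By (\ref{G}), factor $t$ contributes at most $p_t(j(t))$, which sums to one.
\item At $t=\tau$ the factor is at most $G(\tau)p_\tau(j(\tau))$, which sums to at most $G(\tau)$.
\item For $t<\tau$ we have $j(t)=J_1(t)$ and $J_2(t;m_1)=J_2(t)$, and the symbol of $C$ is the transmitted one. Averaging over $V_1(t;m_1)$ on this event gives $f(t)\kappa(t)$.
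\end{itemize}
Hence, with $G(n+1)=1$,
\[
\bar\Gamma\le\sum_{\tau=1}^{n+1}G(\tau)\prod_{t<\tau}f(t)\kappa(t).
\]
Since $\kappa\le1/\phi(\eta)$, the positive part of $\log\kappa$ is integrable. By the strong law of large numbers, with probability tending to one, every $\tau\le n+1$ satisfies $\log G(\tau)\le n\epsilon$ and
\[
\sum_{t<\tau}\log\big(f(t)\kappa(t)\big)\le(\tau-1)(A-B)+n\epsilon .
\]
This event is determined by $\mathcal F$, and on it $\bar\Gamma\le(n+1)2^{n(A-B)^++2n\epsilon}$. The pairs of Case 2 then contribute at most
\[
(n+1)\,2^{n(R_1-\min(A,B)+3\epsilon)}.
\]
Both contributions vanish for small $\epsilon$. If $R_1=0$, Case 2 is empty. \hfill$\Box$

\emph{Evaluation.} In the wired case $\eta=0$, so
\[
A=\E\log G-H(H_1V_2|S,Q_2)=c_1-a_1(V_2).
\]
Also, $\kappa$ is the conditional probability that $(H_1V',H_2V')=(H_1V_1,H_2V_1)$, so $-\E\log\kappa=b(V_1)$. Thus receiver 1 decodes if
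\[
R_0+R_1<c_1-a_1(V_2),\qquad R_1<b(V_1).
\]
With the same code, receiver 2 decodes under the symmetric conditions. A condition whose left side is zero is not needed. Some realization of the code is at least as good as the average, and $\cC$ is closed. So every triple satisfying (\ref{R1}) and (\ref{R2}) belongs to $\cC$. \hfill$\Box$

\subsection{Proof for Theorem \ref{wireless}}
The outer bound was proved above. For achievability we may assume $r_k\le M$. Otherwise receiver $k$ projects onto an $M$-dimensional subspace containing the range of $H_k$, which changes none of $a_k,b,c_k$. Then $r_k\log24\le g$.

We will compare noises by the following inequality. If $H$ is a function of $S$, and the pair $(F,F')$ is independent of $(V,S,Q)$, then
\begin{align}
I(V;HV+F|S,Q)\le{}&I(V;HV+F'|S,Q)\nonumber\\
&+h(F-F')-h(F|F').\label{noise}
\end{align}
Indeed, the difference of the two mutual informations is at most
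\begin{align*}
&I(V;HV+F|HV+F',S,Q)\\
&\qquad=h(F-F'|HV+F',S,Q)-h(F|F').
\end{align*}

\emph{Code.} Fix signals $V_1,V_2$. Subtracting their means given $(Q_k,T)$ preserves $a_k$ and $b$ and does not increase their power, so assume these means are zero. Given $\epsilon>0$, choose $\Sigma_k(T)$ within $\epsilon$ of the supremum in (\ref{ck}), with $\E\operatorname{tr}\Sigma_k(T)<1$. Use the code of Section IV.A with
\begin{gather*}
C\sim\CN(0,\Sigma_C),\qquad\Sigma_C=2\Sigma_1(T)+2\Sigma_2(T),\\
X=(C+V_1+V_2)/\sqrt6 .
\end{gather*}
The expected power is a constant less than 1. After scaling by $\sqrt6$, receiver 1 has (\ref{rx}) with $\tilde Z\sim\CN(0,6I)$.

The quantizer rounds every real and imaginary part to the nearest multiple of $\sqrt{12}$. Each dither is uniform on the quantization cell around zero. As usual for dithered quantization \cite{ZF},
\[
J_1-D_1=H_1V_2+E_1,\qquad J_2-D_2=H_2V_1+E_2,
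\]
where $E_k$ is uniform on the cell and independent of the signals and the state. Each complex coordinate of $E_k$ has variance 2 and differential entropy $\log12$. Moreover, $J_k-D_k$ determines $(J_k,D_k)$ almost surely.

Put $K=H_1\Sigma_CH_1^\dagger$, and take
\[
\phi(y)=e^{-\|y\|^2/8},\qquad G=\det(I+K/8).
\]
The left side of (\ref{G}) equals $\exp(-y^\dagger(8I+K)^{-1}y)$, so (\ref{G}) holds.

\emph{Bound on $A$.} Since $\Sigma_C/8\succeq\Sigma_1/4$,
\[
\E\log G\ge c_1-\epsilon-r_1\log4 .
\]
Since $\eta=\tilde Z-E_1$ has $\E\|\eta\|^2=8r_1$,
\begin{equation}
\E\log\phi(\eta)=-r_1\log e.\label{phi}
\end{equation}
Apply (\ref{noise}) with $F=E_1$ and an independent $F'\sim\CN(0,I)$. The Gaussian bound on $h(F-F')$ gives
\begin{align*}
H(J_1|\Omega)&=I(V_2;H_1V_2+E_1|S,Q_2)\\
&\le a_1(V_2)+r_1\log(3\pi e/12).
\end{align*}
The three terms are finite, and together they give
\begin{equation}
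A\ge c_1-a_1(V_2)-r_1\log(\pi e^2)-\epsilon.\label{A}
\end{equation}

\emph{Bound on $B$.} Let $N=H_1V_1+\eta$ and $N_0=H_1V_1+\tilde Z$. The numerator of (\ref{kappa}) equals $(8\pi)^{r_1}\psi(J_2,N)$, where
\[
\psi(j,y)=(8\pi)^{-r_1}\E'\big[\mathbf 1\{J_2'=j\}\phi(y-H_1V')\big].
\]
Given $\Omega$, the function $\psi$ is a probability density, discrete in $j$ and continuous in $y$. Therefore
\begin{align*}
-\E\log\psi(J_2,N)&\overset{(a)}{\ge}H(J_2|\Omega)+h(N|J_2,\Omega)\\
&\overset{(b)}{\ge}H(J_2|\Omega)+h(N_0|J_2,\Omega)\\
&=I_0+r_1\log(6\pi e),
\end{align*}
where
\[
I_0=I(V_1;N_0,H_2V_1+E_2|S,Q_1).
\]
Step (a) is the nonnegativity of relative entropy. In (b) we condition on $V_2$, which together with $\Omega$ determines $N-N_0$, and which is independent of $(V_1,\tilde Z)$ given $\Omega$. Using (\ref{phi}), we obtain
\[
-\E\log\kappa\ge I_0-r_1\log(4/3).
\]
Now apply (\ref{noise}) to the matrix that stacks $H_1$ and $H_2$, with $F=(Z_1,Z_2)$ and $F'=(Z_1+\sqrt5Z',E_2)$. Here $Z'$ is an independent $\CN(0,I)$ vector. The first block contributes $r_1\log\frac{5}{5/6}$ and the second at most $r_2\log3$. Thus $b(V_1)\le I_0+r_1\log6+r_2\log3$, and
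\begin{equation}
-\E\log\kappa\ge b(V_1)-r_1\log8-r_2\log3.\label{B}
\end{equation}

Since $\pi e^2<24$, for small $\epsilon$ the losses in (\ref{A}) and (\ref{B}) are at most $g$. Suppose that a triple satisfies (\ref{R1}) and (\ref{R2}), and put $R_i'=(R_i-g-\epsilon)^+$. Then $R_0'+R_1'$ is either zero or less than $A$, and $R_1'$ is either zero or less than $B=b(V_1)-g$. The same holds at receiver 2. By Lemma \ref{dec}, the average error probability vanishes.

By Markov's inequality, the random code meets the power constraint with probability bounded away from zero. Hence some realization meets it and has vanishing error probability. Letting $\epsilon\to0$ and taking closures finishes the proof. \hfill$\Box$

\subsection{Proof for Theorem \ref{gdof}}
By Theorem \ref{wireless} and symmetry, it suffices to show that the pre-log region of $\cR_1$, with $R_0=0$, is the polygon (\ref{gd}) with $k=1$.

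\emph{Outer bound.} Fix a signal and condition on the values of $Q$ and $T$. Let $\mu$ be the conditional law of $V$ and $\rho$ its second moment. Denote the strong and weak observations by
\[
Y_s=P^{1/2}h_sV+Z_s,\qquad Y_w=P^{\alpha/2}h_wV+Z_w,
\]
and put $s=I(V;Y_s|h_s)$, $w=I(V;Y_w|h_w)$ and $\beta=I(V;Y_s,Y_w|h_s,h_w)$. For $P\ge1$ the Gaussian bound gives
\begin{equation}
\begin{aligned}
s&\le\log P+\log(1+\rho),\\
w&\le\alpha\log P+\log(1+\rho).
\end{aligned}\label{sw}
\end{equation}
The vectors $h_s$ and $h_w$ have the same law. By (\ref{noise}), raising the noise variance by a factor $P^{1-\alpha}$ costs at most $(1-\alpha)\log P$. Hence
\begin{equation}
\beta\le s+w\le2w+(1-\alpha)\log P.\label{weak}
\end{equation}

We also need to bound $\beta$ in terms of $s$. We use an energy estimate of the kind used for projection theorems in geometric measure theory \cite{Kaufman}. Write $\delta=\|x-x'\|^2$ and define
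\[
\ell(x)=-\log\int\frac{\mu(dx')}{2+P\delta},\qquad
\nu_x(dx')=\frac{2^{\ell(x)}\mu(dx')}{2+P\delta}.
\]
Then $\nu_x$ is a probability measure, and
\begin{equation}
\ell(x)=\mathrm{KL}(\nu_x\|\mu)+\E_{\nu_x}\log(2+P\delta),\label{ell}
\end{equation}
where KL denotes relative entropy.

The density of $Y_s$ given $h_s$ is $\int\pi^{-1}e^{-|y-P^{1/2}h_sx'|^2}\mu(dx')$. Given $V=x$, the variable $\xi=Y_s-P^{1/2}h_sx'$ is $\CN(0,1+P\delta)$, so $\E e^{-|\xi|^2}=1/(2+P\delta)$. Jensen's inequality over $(h_s,Z_s)$ gives $h(Y_s|h_s)\ge\log\pi+\E\ell(V)$, that is,
\begin{equation}
\E\ell(V)\le s+\log e.\label{low}
\end{equation}

For $0<\epsilon\le1$, the function $u(y)=\frac\epsilon\pi(1+|y|^2)^{-1-\epsilon}$ is a density on $\mathbb C$. Bound $h(Y_s,Y_w|h_s,h_w)$ by the cross entropy with the density
\[
\int u(y_s-P^{1/2}h_sx')\,u(y_w-P^{\alpha/2}h_wx')\,\mu(dx').
\]
Given $V=x$, change the measure from $\mu$ to $\nu_x$ and apply Jensen's inequality to this integral. Then use $\E\log(1+|\xi|^2)\le\log(2+P\delta)$, and the same bound with $P^\alpha$ for the weak output. The result is
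\begin{align}
\beta\le{}&\int\Big\{(1+\epsilon)\E_{\nu_x}\log\big[(2+P\delta)(2+P^\alpha\delta)\big]\nonumber\\
&\qquad+\mathrm{KL}(\nu_x\|\mu)\Big\}\mu(dx)+2\log\frac1\epsilon.\label{up}
\end{align}
By H\"older's inequality,
\[
2+P^\alpha\delta\le(2+P\delta)^\alpha(2+\delta)^{1-\alpha}.
\]
The density of $\nu_x$ relative to $\mu$ decreases in $\delta$, so $\E_{\nu_x}\log(2+\delta)\le\E_\mu\log(2+\delta)$. The average of the right side over $x$ is at most $\log(2+2\rho)$. Combining these facts with (\ref{ell})--(\ref{up}) and $\mathrm{KL}\ge0$, we get
\begin{align}
\beta\le{}&(1+\epsilon)(1+\alpha)(s+\log e)\nonumber\\
&+2\log(2+2\rho)+2\log(1/\epsilon).\label{strong}
\end{align}

Take $\epsilon=1/\log P$. Below we omit terms of order $\log\log P+\log(2+\rho)$. Their average over $(Q,T)$ is $o(\log P)$, uniformly over signals, because $\E\rho\le1$. When receiver 1 is strong, (\ref{sw}) and (\ref{strong}) give
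\[
\beta-2s\le\beta-(1+\alpha)s\le0 .
\]
When it is weak, (\ref{sw}) and (\ref{weak}) give
\begin{align*}
\beta-2w&\le(1-\alpha)\log P,\\
\beta-(1+\alpha)w&\le(1+\alpha)(1-\alpha)\log P.
\end{align*}
The weak case has probability $1-\lambda$, and $(1-\lambda)(1-\alpha)=1-\gamma_1$. Averaging gives, up to $o(\log P)$,
\begin{align*}
b(V)-2a_1(V)&\le(1-\gamma_1)\log P,\\
b(V)-(1+\alpha)a_1(V)&\le(1+\alpha)(1-\gamma_1)\log P.
\end{align*}
Since $c_1=\gamma_1\log P+O(1)$ and $a_1\ge0$, substitution in (\ref{R1}) yields the three inequalities in (\ref{gd}).

\emph{Achievability.} The signal $V=0$ has $s=w=\beta=0$. The low power signal $\CN(0,P^{-\alpha}I/2)$ has pre-logs $(w,\beta)=(0,1-\alpha)$. The full power signal $\CN(0,I/2)$ has pre-logs $(s,w,\beta)=(1,\alpha,1+\alpha)$. Choosing $V_2$ according to the topology gives the following points of $\cR_1$.
\begin{center}
\begin{tabular}{c|c|c}
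Rx 1 strong & Rx 1 weak & $(d_1,d_2)$\\\hline
zero & low & $(\gamma_1,\,1-\gamma_1)$\\
zero & full & $(\lambda,\,(1-\lambda)(1+\alpha))$\\
full & full & $(0,\,1+\alpha)$
\end{tabular}
\end{center}
These include all the dominant vertices of the polygon. Time sharing through $Q$ gives the rest. \hfill$\Box$

\section{Conclusion}
For two-user linear broadcast channels with delayed CSIT, the two classical enhancement bounds can be met simultaneously, exactly over finite fields and within a constant under Gaussian noise. One code that runs across all channel states does this for every state distribution. The argument uses the additive structure of the channel and the receivers' knowledge of both channel matrices. It does not cover nonlinear channels or more than two receivers.

\end{document}
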